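# The rightmost eigenvalue of the elliptic Ginibre ensemble: an exact reduction to the GUE and the complete left tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the real parts of the eigenvalues of an $n\times n$ complex elliptic Ginibre matrix are, up to scaling, distributed as GUE eigenvalues with independent Gaussian displacements. We use this to find the distribution function of the rightmost eigenvalue up to a factor $1+o(1)$, uniformly from weak to strong non-Hermiticity. In the weak limit we obtain the left tail of Bender's interpolating law, including the multiplicative constant, in the whole region left open by Bothner and Little. At fixed non-Hermiticity we obtain the lower-tail rate function in closed form and expand the log-probability through the constant term. The expansion contains the term $(\log n)^3/(96\pi^2)$.

## 1. Introduction

Let $H_1,H_2$ be independent $n\times n$ GUE matrices with density proportional to $e^{-\operatorname{tr}H^2}$. For $0\le\tau<1$, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of
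$$\sqrt{\tfrac{1+\tau}2}\,H_1+i\sqrt{\tfrac{1-\tau}2}\,H_2 .$$
Put
$$\kappa=\sqrt{\tfrac{1-\tau}{1+\tau}}\in(0,1],\qquad \sigma=\sqrt2\,\kappa n^{1/6},\qquad P_{n,\kappa}(T)=\mathbb P\Big((1+\kappa^2)\max_j\operatorname{Re}\lambda_j\le T\Big).$$
The spectral edge is at $T=\sqrt{2n}$, and $\kappa=1$ is the Ginibre ensemble. Throughout,
$$V(x)=-\log\big(\tfrac12\operatorname{erfc}x\big),\qquad x_\pm=\max(\pm x,0).$$

### 1.1 Previous results

**Weak non-Hermiticity.** Bender [Be] proved that as $n\to\infty$ with $\sigma$ fixed, the rescaled rightmost real part has a limiting law $F_\sigma$. It interpolates between the Tracy–Widom and Gumbel laws.

The main theorem of Bothner and Little [BL] expresses $F_\sigma$ through an integro-differential Painlevé II equation. By [ACQ], it is equivalent to the identity
$$F_\sigma(t)=\mathbb E\exp\Big(-\sum_jV\big((\mathfrak a_j-t)/\sigma\big)\Big),\tag{1}$$
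where $\{\mathfrak a_j\}$ is the Airy point process [BL, Lemma 5.1]. They also found the right tail. For large positive $t$ and $\sigma$, their error in $\log F_\sigma(t)$ is $O(1/\min(t,\sigma))$ [BL, Theorem 1.13].

The left tail was obtained only for bounded $\sigma t^2$ ([BL, Corollary 1.15], following [CCR]). The rest of the crossover is left open in [BL]. The lower-tail theorems of [CC, ChCR] for related Airy determinants exclude the weight in (1), and the sharper of them has error $O(1)$ in the logarithm. Leading-order problems of this type are treated in the physics literature in [KL].

**Fixed $\tau$.** Gumbel fluctuations [Be, CESX] and upper-tail large deviations [XZ, BLO] are known. The lower tail is a planar equilibrium problem with a hard wall. For $\tau=0$ it is solved explicitly when all the mass lies on the wall [ASZ]; see [BLY] for recent extensions. To our knowledge, no explicit rate function was known in the remaining range. Precise expansions are available for rotation-invariant holes [Ch].

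### 1.2 New results

Our first theorem extends (1) from one limiting probability to the whole point process at every finite $n$.

**Theorem 1.** *Let $\mu_1,\dots,\mu_n$ be GUE eigenvalues. Independently of them, let $\xi_1,\dots,\xi_n$ be i.i.d. with density $\pi^{-1/2}e^{-\xi^2}$. Then, as point processes,*
$$\{(1+\kappa^2)\operatorname{Re}\lambda_j\}_{j=1}^n\overset d=\{\mu_j+\kappa\xi_j\}_{j=1}^n .$$

For the asymptotics, put $U(x)=(T+\kappa x)^2+V(x)$ and
$$\mathcal E(U)=\min_{\mu\ge0,\ \mu(\mathbb R)=n}\Big(\int U\,d\mu-\iint\log|x-y|\,d\mu\, d\mu\Big).$$
Write $\langle\cdot\rangle$ for the average over $y=m+r\cos\vartheta$, with $\vartheta$ uniform on $[0,\pi]$. Let $m\in\mathbb R$, $r>0$ be the unique solution of
$$\langle U'(y)\rangle=0,\qquad\langle(y-m)U'(y)\rangle=2n,\tag{2}$$
and set
$$a=m-r,\qquad b=m+r,\qquad h(z)=\Big\langle\frac{U'(z)-U'(y)}{z-y}\Big\rangle .$$
If $U(m+r\cos\vartheta)=\sum_{k\ge0}u_k\cos k\vartheta$, then
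$$\mathcal E(U)=nu_0-n^2\log\tfrac r2-\tfrac18\sum_k ku_k^2 .$$
For the potential $U_0=(T+\kappa x)^2$ this equals $\mathcal E_0=\frac34n^2-\frac12n^2\log\frac n{2\kappa^2}$. Finally, put
$$\beta=1+b_+,\qquad\Lambda=(\sigma^{3/2}+\beta^{1/2})\,\beta^{3/2}.\tag{3}$$

**Theorem 2.** *There is an absolute constant $C_0$ such that, whenever $n\ge C_0$, $0<\kappa\le1$, $T\le2\sqrt n$ and $\sigma+\beta\ge C_0$,*
$$\log P_{n,\kappa}(T)=\mathcal E_0-\mathcal E(U)-\frac1{24}\log\frac{h(a)h(b)r^4}{16n^2}+O\big(n^{-1/2}+\Lambda^{-2}\big).$$
*The implied constant is absolute.*

For the weak limit, define
$$J(b)=\frac1\pi\int_0^\infty V(b-u)\,\frac{du}{\sqrt u}.$$

**Theorem 3.** *For $t\in\mathbb R$ and $\sigma>0$, let $b$ be the unique real solution of*
$$t+\sigma b+\sigma^{-1/2}J'(b)=0.\tag{4}$$
*Define $\Lambda$ by (3), and put*
$$E(t,\sigma)=\frac{\sigma^{3/2}}2\int_{-\infty}^bJ+\frac{J(b)J'(b)}2-\frac14\int_{-\infty}^b(J')^2+\frac{J'(b)^3}{12\sigma^{3/2}} .$$
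*There is an absolute constant $C_1$ such that, whenever $\sigma^3+\sigma t_-^2\ge C_1$,*
$$\log F_\sigma(t)=-E(t,\sigma)-\frac1{24}\log\big(1+\sigma^{-3/2}J''(b)\big)+O(\Lambda^{-2}),$$
*and $\Lambda^{-2}=O\big((\sigma^3+\sigma t_-^2)^{-1}\big)$. The implied constants are absolute.*

Together with the known case of bounded $\sigma t^2$, this determines $F_\sigma(t)$ up to a factor $1+o(1)$ as $t\to-\infty$, uniformly in all $\sigma>0$. For large $\sigma$ it also gives error $O(\sigma^{-3})$ for every real $t$.

**Corollary 4.**

1. *Suppose $s\to\infty$, $\sigma s^2\to\infty$ and $\sigma/s\to0$. Let $y\in(0,1)$ solve $y+\frac{8\sqrt s}{3\pi\sigma^2}y^{3/2}=1$. Then*
$$-\log F_\sigma(-s)\sim s^3\Big(\frac{(1-y)^3}{12}+\frac{11y(1-y)^2}{80}+\frac{2y^2(1-y)}{35}\Big).$$
*This is asymptotic to $s^3/12$ if $\sigma\ll s^{1/4}$, and to $16s^{7/2}/(105\pi\sigma^2)$ if $\sigma\gg s^{1/4}$.*

2. *For fixed $\sigma>0$, as $s\to\infty$,*
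$$\log F_\sigma(-s)=-\frac{s^3}{12}+\frac{9(3\pi)^{2/3}}{320}\sigma^{4/3}s^{8/3}+O(s^{7/3}).$$

3. *If $\sigma\to\infty$ and $t/\sigma\to\omega\in\mathbb R$, then*
$$-\log F_\sigma(t)\sim\frac{\sigma^{3/2}}\pi\int_0^\infty V(-\omega-u)\sqrt u\,du.$$

Now fix $\kappa\in(0,1]$ and $-\sqrt{2+2\kappa^{-2}}<\theta<\sqrt2$. Let $\alpha\in(0,\pi)$ be the unique solution of
$$\theta=\frac{R(A\cos\alpha-\sin\alpha)}{\pi\kappa},\qquad A=\pi\kappa^2+\alpha,\qquad R=\sqrt{\frac{2\pi}{A-\sin\alpha\cos\alpha}}.\tag{5}$$
Put $a_0=-R(1+\cos\alpha)$ and $b_0=R(1-\cos\alpha)$, and define
$$G_{a,b}(x,y)=\log\frac{\big(\sqrt{(x-a)(b-y)}+\sqrt{(b-x)(y-a)}\big)^2}{(b-a)|x-y|},$$
$$\rho(y)=\pi^{-2}\Big(A\sqrt{(y-a_0)(b_0-y)}+y\,G_{a_0,b_0}(y,0)\Big).$$

**Theorem 5.** *There are constants $c_0,c_1,c_2$, depending only on $\kappa$ and $\theta$, such that*
$$\begin{aligned}\log P_{n,\kappa}(\theta\sqrt n)={}&-In^2-n\int_0^{b_0}\log(2\sqrt{\pi n}\,y)\rho(y)\,dy-c_*\rho(0)\sqrt n\\&+\frac{(\log n)^3}{96\pi^2}+c_2(\log n)^2+c_1\log n+c_0+O\Big(\frac{\log n}{\sqrt n}\Big),\end{aligned}$$
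*where*
$$I=\theta(\theta-\kappa R\cos\alpha)+\frac{\theta\kappa R^3\sin^3\alpha}{12\pi}-\log\frac{\kappa R}{\sqrt2},$$
$$c_*=\int_{\mathbb R}\Big[V(x)-\mathbf 1_{x>0}\big(x^2+\log(2\sqrt\pi x)\big)\Big]dx.$$

For example, all eigenvalues of a complex Ginibre matrix have negative real part with probability $e^{-(I+o(1))n^2}$, where
$$I=\tfrac12\log\frac{A^3}{\pi(1+A^2)}\approx0.1548$$
and $A\approx4.4934$ is the first positive root of $\tan A=A$. At $\theta=0$, the limit $\kappa\to0$ of $I$ is the known GUE value $\frac12\log3$ [DM].

**Methods.** Independent displacements of Airy points appear in Johansson's work on a different interpolation [Jo]. The logarithmic term in Theorem 2 has the form of the genus-one free energy [ACKM], whose expansion is known rigorously for fixed analytic potentials [EM, BG]. Those results do not apply here, because our potential is not uniformly analytic on the scale of its support.

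We use the Riemann–Hilbert method of [FIK, DKMVZ], with a lens of varying width and a weighted $L^2$ estimate that handles edges of very different scales. We fix the integration constant far to the left, where $U$ becomes Gaussian again.

## 2. Proof of Theorem 1

Put $c=\sqrt{1+\kappa^2}$ and write $c\lambda_j=z_j=x_j+i\kappa y_j$. The joint density of the $(x_j,y_j)$ is proportional to $\prod_{j<k}|z_j-z_k|^2\prod_je^{-x_j^2-y_j^2}$; see [FKS]. Note that $(1+\kappa^2)\operatorname{Re}\lambda_j=cx_j$.

Let $x,y$ be independent with density $\pi^{-1/2}e^{-x^2}$, and let $z=x+i\kappa y$. For bounded measurable $f$ and $u,w\in\mathbb C$, we claim that
$$\mathbb E\big[f(cx)e^{uz+w\bar z}\big]=e^{-\kappa^2(u^2+w^2)/2}\,\mathbb E\big[f(x+\kappa y)e^{c(u+w)x}\big].\tag{6}$$
Both sides are integrals of $f$ against finite complex measures, so it suffices to take $f(x)=e^{ikx}$. Then both sides equal
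$$\exp\tfrac14\big[(u+w)^2-\kappa^2(u-w)^2+2ick(u+w)-c^2k^2\big].$$

Comparing Taylor coefficients in (6) gives
$$\big(\mathbb E[f(cx)z^j\bar z^k]\big)_{j,k=0}^{n-1}=\mathbf L\,\big(\mathbb E[f(x+\kappa y)(cx)^{j+k}]\big)_{j,k=0}^{n-1}\,\mathbf L^{\mathsf T},$$
where $\mathbf L$ is lower triangular with unit diagonal. Take determinants, apply Andréief's identity on both sides, and divide by the case $f=1$. The result is
$$\mathbb E\prod_jf\big((1+\kappa^2)\operatorname{Re}\lambda_j\big)=\mathbb E\prod_jf(\mu_j+\kappa\xi_j).$$
These functionals determine the laws of the point processes. ∎

Integrating out the $\xi_j$ and substituting $\mu_j=T+\kappa x_j$, we obtain
$$P_{n,\kappa}(T)=\frac{Z(U)}{Z(U_0)},\qquad Z(U)=\int_{\mathbb R^n}\prod_{j<k}(x_j-x_k)^2\prod_je^{-U(x_j)}dx_j.\tag{7}$$
We write $\mathbb E_U$ for expectation in this log-gas.

## 3. The equilibrium measure

In Sections 3–5 all implied constants are absolute. As an argument or summation index, $e$ denotes an endpoint, $a$ or $b$.

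Put $v=V'$. Then $V''=v(v-2x)>0$. Also
$$V(x)-x^2=-\log\Big(\pi^{-1/2}\int_0^\infty e^{-u^2-2xu}du\Big)$$
is concave, so $V''\le2$. The classical asymptotics of erfc give, as $z\to\infty$,
$$V(z)=z^2+\log(2\sqrt\pi z)+\tfrac1{2}z^{-2}+O(z^{-4}),\qquad|\arg z|\le\pi/8,\tag{8}$$
and $V(z)=O(e^{-|z|^2/2})$ for $|\arg(-z)|\le\pi/8$. These may be differentiated in smaller sectors. In particular, $V''\gtrsim1$ on $[-1,\infty)$.

Put $p(x)=1+x$ for $x\ge0$ and $p(x)=e^x$ for $x<0$. It follows that for some $\delta_0\in(0,\frac14)$ and all real $x$, the function $V$ is analytic in the disc $|z-x|\le2\delta_0(1+|x|)$, and there
$$|v(z)|\lesssim p(x),\qquad|v'(z)|\lesssim p(x)/(1+|x|).\tag{9}$$

Equations (2) say that $(m,r)$ is a critical point of $\langle U\rangle-2n\log r$. This function is coercive and has positive definite Hessian. So $(m,r)$ exists, is unique, and is smooth in $T$. Explicitly, with an integration by parts,
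$$2\kappa(T+\kappa m)+\langle v\rangle=0,\qquad 2n=\kappa^2r^2+\langle(y-m)v\rangle=\langle(y-a)(b-y)U''\rangle.\tag{10}$$
Hence $n\le r^2\le2n/\kappa^2$.

We use the standard description of the minimiser for a convex potential [ST, Chapter IV; De, Chapter 6]. With $\Pi=(z-a)(z-b)$ and $g(z)=\int\log(z-x)\,d\mu(x)$,
$$d\mu=\frac{h(x)}{2\pi}\sqrt{(x-a)(b-x)}\,dx\ \text{ on }[a,b],\qquad U'-2g'=h\sqrt\Pi .$$
For a suitable constant $l$, the function $\psi=U-2\operatorname{Re}g-l$ vanishes on $[a,b]$. It is positive and convex on each complementary half-line.

A dot denotes $d/dT$. Define
$$\Theta=\frac1{16r}\Big(\frac1{h(a)}-\frac1{h(b)}\Big)-\frac1{16}\sum_e\frac{h'(e)}{h(e)^2}.$$

**Lemma 6.** *We have*
$$\dot e=-\frac{2\kappa}{h(e)},\qquad\frac{d^2\mathcal E(U)}{dT^2}=2n-\kappa^2r^2,\qquad\frac1{24}\frac d{dT}\log\big(h(a)h(b)r^4\big)=2\kappa\Theta .$$

*Proof.* The function $(2\kappa-2\dot g')\sqrt\Pi$ is analytic off $[a,b]$, and near $[a,b]$ it equals $\dot h\Pi+h\dot\Pi/2$. So it is entire. Since $\dot g'=O(z^{-2})$, Liouville's theorem gives
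$$(2\kappa-2\dot g')\sqrt\Pi=\dot h\Pi+\tfrac12h\dot\Pi=2\kappa(z-m).\tag{11}$$
Setting $z=e$ gives the first formula.

Expanding (11) at infinity gives $\frac d{dT}\int x\,d\mu=-\kappa r^2/2$. By minimality,
$$\frac{d\mathcal E(U)}{dT}=2\int(T+\kappa x)\,d\mu,\tag{12}$$
and the second formula follows.

Solving (11) for $\dot h$ gives
$$\dot h(z)=\kappa\sum_e\frac{1-h(z)/h(e)}{z-e}.$$
Including the motion of the endpoint, we obtain for either $e$
$$\frac d{dT}\log h(e)=-\frac{3\kappa h'(e)}{h(e)^2}-\frac\kappa{2r}\Big(\frac1{h(a)}-\frac1{h(b)}\Big).$$
Since $\dot r=\kappa(1/h(a)-1/h(b))$, the third formula follows. ∎

We next introduce the local scales
$$\ell(x)=\min(r,1+|x|),\qquad B=\ell(b_+),\qquad S=\kappa^2\sqrt r,\qquad Q=S+\sqrt B,$$
$$H(x)=S+\frac{B^{3/2}}{B+\ell(x)},\qquad N(x)=H(x)\ell(x)^{3/2}.$$
Roughly, $N(x)$ is the number of particles within distance $\ell(x)$ of $x$.

**Lemma 7.** *Let $x\in[a,b]$.*

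- (a) *For $|z-x|\le\delta_0\ell(x)$, we have $\sqrt r\,|h(z)-2\kappa^2|\lesssim B^{3/2}/(B+\ell(x))$.*
- (b) *If $Q\ge2$, then $\sqrt r\,h(x)\asymp H(x)$ and $N(e)\gtrsim n(\ell(e)/r)^{3/2}$.*
- (c) *$N(x)\ge\frac12Q\sqrt{\ell(x)}$. If $e_*$ is an endpoint with the smaller value of $\ell$, then $N(e_*)\le16N(x)^4$.*
- (d) *$Q\gtrsim\sigma^{3/2}$.*
- (e) *If $b\ge0$, then $\sqrt rB^{3/2}\lesssim n$. Thus $r\lesssim n^2$ and $B\lesssim\sqrt n$, and $r\asymp\sqrt n$ if $b\ge r-1$.*

*Proof.* (a) Put $X=1+|x|$ and $Y=1+|y|$. Use the bound on $v'$ in (9) when $|y-x|\le2\delta_0X$, and the bound on $v$ otherwise. This gives
$$\Big|\frac{v(z)-v(y)}{z-y}\Big|\lesssim\frac{p(x)+p(y)}{X+Y}\le1,$$
which suffices if $B=r$.

Suppose instead that $B=1+b_+$. The arcsine law on $[a,b]$ gives mass $O(\sqrt{d/r})$ to every interval of length $d$. Therefore
$$\langle(X+Y)^{-1}\rangle\lesssim(rX)^{-1/2},\qquad\langle\min(1,e^y)\rangle\lesssim\sqrt{B/r}.$$
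For $x,y\le b$ we also have
$$\frac{p(x)}{\sqrt X}\lesssim\frac{B^{3/2}}{B+X},\qquad\frac{p(y)}{X+Y}\le\frac{B\min(1,e^y)}{B+X}.$$
These bounds prove (a). They also give
$$\langle v\rangle\lesssim B^{3/2}/\sqrt r\qquad\text{if }B=1+b_+.\tag{13}$$

(b) Always $\sqrt r\,h(x)\ge2S$. If $b<0$, then $B=1\le S$, and the first claim follows from (a).

If $b\ge0$, take $y\in[b-B/2,b]$. This interval has arcsine mass $\gtrsim\sqrt{B/r}$, and on it $1+y\ge B/2$. Since $V''>0$, $V''\gtrsim1$ on $[-1,\infty)$ and $x\ge-2r$,
$$\frac{v(x)-v(y)}{x-y}\gtrsim\frac B{B+\ell(x)}.$$
Together with (a), this proves the first claim.

Next, (2) gives
$$2n=\langle(y-m)(U'(y)-U'(e))\rangle\le2r^2h(e),$$
which proves the second claim.

(c) The first bound follows from $B\ell/(B+\ell)\ge\frac12$. For the second, use $H\le Q$ and
$$\ell(e_*)\le\ell(b)\le\max(B,\ell(x))\le Q^2\ell(x).$$

(d) Note that $\sigma^{3/2}\asymp\kappa^{3/2}n^{1/4}$. If $B=r$, then $\sqrt B\ge n^{1/4}$. Otherwise (10) and (13) give $2n\le\kappa^2r^2+O(\sqrt rB^{3/2})$. So either $\kappa^2r^2\ge n$, in which case $S\ge\kappa^{3/2}n^{1/4}$, or $B^{3/2}\gtrsim n/\sqrt r\gtrsim n^{3/4}\kappa^{1/2}$. Both alternatives suffice.

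(e) Restrict the last average in (10) to $y\in[b-B,b-B/2]$. ∎

## 4. The mean of the trace

Put
$$\eta=\sum_e\frac1{N(e)},\qquad\varepsilon^2=\sum_e\frac{\sqrt{r\ell(e)}}{N(e)^2}.$$

**Proposition 8.** *If $Q$ exceeds an absolute constant, then*
$$\mathbb E_U\sum_jx_j-\int x\,d\mu=\Theta+O(\eta\varepsilon^2).$$

*Proof.* **Step 1: opening the lens.** Fix a small absolute $\delta>0$. By Lemma 7(a),(b) and Cauchy's estimate,
$$h(z)=h(x)(1+O(\delta)),\qquad x\in[a,b],\quad|z-x|\le\delta\ell(x).\tag{14}$$
We use the discs $D_e=\{|z-e|<\delta\ell(e)/2\}$ and the lens
$$\{x+iy:\ a<x<b,\ |y|<\min(x-a,\,b-x,\,\delta\ell(x))\}.$$
Inside the discs, the lens boundary consists of segments of slope $\pm1$.

Let $\mathbf Y$ solve the Fokas–Its–Kitaev problem [FIK]: it has jump $\left(\begin{smallmatrix}1&e^{-U}\\0&1\end{smallmatrix}\right)$ on $\mathbb R$, and $\mathbf Yz^{-n\sigma_3}\to\mathbf I$ at infinity. Here $\sigma_3=\operatorname{diag}(1,-1)$. By Heine's formula, $\mathbf Y_{11}(z)=\mathbb E_U\prod_j(z-x_j)$.

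Put $\phi(z)=\frac12\int_b^zh\sqrt\Pi$. Open the lens in $e^{l\sigma_3/2}\mathbf Ye^{-(g+l/2)\sigma_3}$ in the usual way [DKMVZ, De]. We obtain a matrix $\mathbf S$, tending to $\mathbf I$ at infinity, with jumps
$$\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }(a,b),\qquad\begin{pmatrix}1&e^{-\psi}\\0&1\end{pmatrix}\text{ on }\mathbb R\setminus[a,b],\qquad\begin{pmatrix}1&0\\e^{2\phi}&1\end{pmatrix}\text{ on the lens boundary}.$$
Near infinity, $\mathbf S_{11}=\mathbf Y_{11}e^{-g}$.

Let $x+iy$ lie on the upper lens boundary, outside the discs. Then $\min(x-a,b-x)\ge y\gtrsim\ell(x)$. Along the vertical segment from $x$ to $x+iy$, the argument of $\sqrt{(z-a)(b-z)}$ lies in $[-\pi/8,\pi/8]$. So (14) gives, for an absolute $c>0$,
$$\operatorname{Re}\phi(x+iy)=-\frac12\int_0^y\operatorname{Re}\Big[h(z)\sqrt{(z-a)(b-z)}\Big]_{z=x+iu}du\le-cN(x).\tag{15}$$
The lower boundary is symmetric.

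On $\partial D_b$ we have $|\phi|\asymp N(b)$, and the analogous statement holds at $a$. By convexity, on the half-line beyond $D_e$,
$$\psi(x)\gtrsim N(e)|x-e|/\ell(e).\tag{16}$$

**Step 2: parametrices.** Put
$$\gamma=\Big(\frac{z-a}{z-b}\Big)^{1/4},\qquad\Gamma=\gamma^{\sigma_3},\qquad\mathbf M=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}e^{-i\pi\sigma_3/4}.$$
Outside the discs, let $\mathbf P=\Gamma\mathbf M$. It has the same jump as $\mathbf S$ on $(a,b)$.

In $D_b$, the map $\zeta=(3\phi/2)^{2/3}=\zeta'(b)(z-b)(1+O(\delta))$ is conformal. Let $\Psi$ be the standard Airy parametrix, normalised as in [BL, Appendix A.1], with its two oblique rays deformed to the images of the lens boundary. Its jumps are those of $\mathbf S$ with the exponentials replaced by $1$. Its asymptotic expansion reads
$$\Psi(\zeta)=\zeta^{-\sigma_3/4}(\mathbf I+\Delta)\mathbf Me^{-\phi\sigma_3},$$
$$\Delta=\Delta_1+\begin{pmatrix}O(\phi^{-2})&O(\phi^{-3})\\O(\phi^{-3})&O(\phi^{-2})\end{pmatrix},\qquad\Delta_1=\frac1{72\phi}\begin{pmatrix}0&5\\-7&0\end{pmatrix}.\tag{17}$$
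In $D_b$, set $\mathbf P=\Gamma\zeta^{\sigma_3/4}\Psi(\zeta)e^{\phi\sigma_3}$. The prefactor $\Gamma\zeta^{\sigma_3/4}$ is analytic there.

In $D_a$, use the same construction after reflecting $z\mapsto-z$ and conjugating by $\sigma_3$. This conjugates $\Delta$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so the diagonal and off-diagonal orders in (17) are unchanged.

Let $\Sigma$ consist of the two circles, oriented clockwise, together with the parts of the lens boundary and half-lines outside the discs. Then $\mathbf R=\mathbf M\mathbf S\mathbf P^{-1}$ is analytic off $\Sigma$, and
$$\mathbf R=\mathbf I+\mathbf R_1/z+O(z^{-2}),\qquad\mathbf R_+=\mathbf R_-\Gamma(\mathbf I+\Delta)\Gamma^{-1}\ \text{ on }\Sigma .$$
Off the circles, $\mathbf I+\Delta$ denotes the jump of $\mathbf S$ conjugated by $\mathbf M$, and we set $\Delta_1=0$. Since $\det\mathbf R=1$, we have $\operatorname{tr}\mathbf R_1=0$. Expanding $\mathbf S_{11}$ at infinity therefore gives
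$$\mathbb E_U\sum_jx_j-\int x\,d\mu=\tfrac12\big((\mathbf R_1)_{12}+(\mathbf R_1)_{21}\big).\tag{18}$$

**Step 3: size of the jumps.** Let $w=\max(|\gamma|,|\gamma|^{-1})$. Then
$$w^2\lesssim1+\sqrt{r/\operatorname{dist}(z,\{a,b\})}.$$
Use subscripts $d$ and $o$ for diagonal and off-diagonal parts. We claim that, with norms taken on $\Sigma$,
$$\|\Delta\|_\infty\lesssim\eta,\quad\|w\Delta\|_2\lesssim\varepsilon,\quad\|w\Delta_d\|_2\lesssim\eta\varepsilon,\quad\|w^2(\Delta_o-\Delta_1)\|_1\lesssim\eta\varepsilon^2.\tag{19}$$

On the circles, this follows from (17) and $\int_{\partial D_e}w^2|dz|\lesssim\sqrt{r\ell(e)}$. On the rest of $\Sigma$, it suffices to show that
$$|\Delta|\lesssim\eta^3,\qquad\int w^2|\Delta|\,|dz|\lesssim\sum_e\sqrt{r\ell(e)}\,N(e)^{-3}.$$
For the half-lines this follows from (16). On the lens boundary, (15) and Lemma 7(c) give
$$|\Delta|\lesssim N(x)^{-16}\lesssim N(e_*)^{-3}\ell(x)^{-2}.$$
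There we also have $w^2\lesssim\sqrt r$, and $\int_a^b\ell^{-2}\le4$. This proves (19).

**Step 4: the weighted integral equation.** The jump of $\mathbf R$ need not be close to $\mathbf I$, because $w$ can be large. We therefore use the following theorem [Da; BK, Chapters 4–5]. On an Ahlfors-regular contour, the Cauchy boundary operator $C_-$ is bounded on $L^2$ with any $A_2$ weight. Its norm is controlled by the regularity constant and the $A_2$ constant.

Our contour is a connected union of boundedly many circles, segments and half-lines, so it is uniformly Ahlfors regular. The weights $|z-e|^{-1/2}$ are then uniformly in $A_1$. Hence their quotients $|\gamma|^{\pm2}$ are uniformly in $A_2$. It follows that
$$Kf=C_-(f\Gamma^{-1})\Gamma$$
is uniformly bounded on $L^2(\Sigma)$. Since $\Gamma$ is diagonal, $K$ preserves diagonal and off-diagonal parts.

The function $f=\mathbf R_-\Gamma\Delta$ satisfies
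$$f=\Gamma\Delta+(Kf)\Delta,\qquad\mathbf R_1=-\frac1{2\pi i}\int_\Sigma f\Gamma^{-1}dz.$$
Since $\eta\le4/Q$ is small, (19) gives $\|f\|_2\lesssim\varepsilon$. The diagonal part of the equation then gives $\|f_d\|_2\lesssim\eta\varepsilon$. The off-diagonal part is
$$f_o=\Gamma\Delta_o+(Kf_d)\Delta_o+(Kf_o)\Delta_d .$$
By Cauchy–Schwarz and (19), the last two terms contribute $O(\eta\varepsilon^2)$ to $\mathbf R_1$. Thus
$$(\mathbf R_1)_o=\sum_e\operatorname*{Res}_{z=e}\Gamma\Delta_1\Gamma^{-1}+O(\eta\varepsilon^2).$$

**Step 5: residues.** With $u=z-b$,
$$\phi=\frac{h(b)\sqrt{2r}}3u^{3/2}\Big[1+\frac35\Big(\frac{h'(b)}{h(b)}+\frac1{4r}\Big)u+\cdots\Big],\qquad\gamma^2=\sqrt{\frac{2r}u}\Big[1+\frac u{4r}+\cdots\Big].$$
So the contribution of $b$ to (18) is
$$\operatorname*{Res}_{z=b}\frac{5\gamma^2-7\gamma^{-2}}{144\phi}=-\frac1{16rh(b)}-\frac{h'(b)}{16h(b)^2}.$$
By reflection, $a$ contributes $\frac1{16rh(a)}-\frac{h'(a)}{16h(a)^2}$. The sum is $\Theta$. ∎

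## 5. Proof of Theorem 2

We must bound
$$D(T)=\log P_{n,\kappa}(T)+\mathcal E(U)-\mathcal E_0+\frac1{24}\log\frac{h(a)h(b)r^4}{16n^2}.$$
Let $x_*$ be the minimum point of $U$. It lies in $[a,b]$ by (2), and $T\mapsto x_*$ is a decreasing bijection of $\mathbb R$. Define $T_0$ by $x_*(T_0)=n^{5/4}$.

**Step 1: $D(T)=O(n^{-1/2})$ for $T\le T_0$.** Put
$$\tilde U(x)=U(x_*)+(1+\kappa^2)(x-x_*)^2,\qquad \mathcal I=[x_*/2,3x_*/2].$$
Then $U\le\tilde U$ everywhere. On $\mathcal I$, (8) gives
$$U''=2(1+\kappa^2)+O(x_*^{-2}),\qquad\tilde U-U\lesssim(x-x_*)^2/x_*^2.$$
For $W=U$ and for $W=\tilde U$, integration by parts and convexity give
$$\mathbb E_W\sum_j(x_j-x_*)W'(x_j)=n^2,\qquad(x-x_*)W'(x)\gtrsim\min\big((x-x_*)^2,x_*^2\big).$$
So in both ensembles all particles lie in $\mathcal I$ with probability $1-O(n^2/x_*^2)$. Conditionally on this event, $\sum_j(\tilde U-U)(x_j)$ has mean $O(n^2/x_*^2)$. Jensen's inequality now gives
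$$\log Z(U)-\log Z(\tilde U)=O(n^2/x_*^2).$$

Since $b\ge n^{5/4}$, Lemma 7(e) forces $B=r\asymp\sqrt n$. Hence $[a,b]\subset\mathcal I$, and
$$0\le\mathcal E(\tilde U)-\mathcal E(U)\le\int(\tilde U-U)\,d\mu\lesssim n^2/x_*^2.$$
The estimate on $U''$ and (10) also show that $h(a)h(b)r^4=16n^2(1+O(x_*^{-2}))$.

Finally, $\log Z+\mathcal E$ is invariant under affine changes of variable and under adding a constant to the potential. So it has the same value for $\tilde U$ and $U_0$. By (7), $D(T)=O(n^2/x_*^2)=O(n^{-1/2})$.

**Step 2: the differential inequality.** Now let $T>T_0$. Keep $\beta$ and $\Lambda$ fixed at their values at $T$, and let all other quantities vary with $T'\in[T_0,T]$.

Both endpoints decrease in $T'$ by Lemma 6. Hence, on the whole interval, $Q\gtrsim\sigma^{3/2}$ and $Q\ge\min(n^{1/4},\sqrt\beta)$. If $C_0$ is large, Proposition 8 applies throughout. By (7), (12) and Lemma 6,
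$$\dot D=-2\kappa\Big(\mathbb E_U\sum_jx_j-\int x\,d\mu-\Theta\Big).$$
Since $2\kappa=h(e)|\dot e|$ and $N(e)\asymp\sqrt r\,h(e)\ell(e)^{3/2}$, we obtain
$$|\dot D|\lesssim\eta\sum_e\frac{|\dot e|}{\ell(e)N(e)}.\tag{20}$$
It remains to prove, for each endpoint, that
$$\sup_{[T_0,T]}\frac1{N(e)}+\int_{T_0}^T\frac{|\dot e|\,dT'}{\ell(e)N(e)}\lesssim\Lambda^{-1}+n^{-1/4}.\tag{21}$$

**Step 3: proof of (21).** First, $|a|\lesssim r$ whenever $a<0$. This is clear if $b\ge0$. If $b<0$, then $S\ge1$, and (13) gives $\langle v\rangle\lesssim r^{-1/2}\le\kappa^2$. Equations (10) and $T'\le2\sqrt n$ then give $r\asymp\sqrt n/\kappa$ and $|m|\lesssim r$.

Each endpoint is monotone, so we may use it as the integration variable. Parts (b), (d) and (e) of Lemma 7 give the following four cases.

- **Either endpoint, where $e>r-1$.** Here $\ell(e)=r\asymp\sqrt n$, $N(e)\gtrsim n$, and $e\le x_*+2r\lesssim n^{5/4}$. The integral is $O(n^{-1/4})$.

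- **The endpoint $b$, where $b\le r-1$.** Here $\ell(b)\asymp1+|b|\ge\beta$ and $N(b)\gtrsim(\sigma^{3/2}+\sqrt\beta)(1+|b|)^{3/2}$. The integral over $b\ge b(T)$ is $O(\Lambda^{-1})$.

- **The endpoint $a$, where $|a|\le r-1$.** Here $b\ge r$, so $r\asymp\sqrt n$ and $N(a)\gtrsim n^{1/4}(1+|a|)^{3/2}$. The integral is $O(n^{-1/4})$.

- **The endpoint $a$, where $a<1-r$.** Here $\ell(a)=r\asymp|a|$ and $N(a)\gtrsim n$. If $b\ge0$, then $\sqrt n\lesssim|a|\lesssim n^2$. If $b<0$, then $|a|\asymp\sqrt n/\kappa$. The integral is $O(n^{-1}\log n)$.

The stated lower bounds on $N(e)$ also control the supremum, so (21) holds. By (20),
$$|D(T)-D(T_0)|\lesssim(\Lambda^{-1}+n^{-1/4})^2.$$
Together with Step 1, this proves Theorem 2. ∎

## 6. The weak limit

### Proof of Theorem 3

Since $J',J''>0$ and $J'(-\infty)=0$, equation (4) has a unique solution. Also $J'(b)\lesssim\beta^{3/2}$, so
$$\sigma^{3/2}+\sqrt\sigma\,t_-\lesssim\sigma^{3/2}\beta+\beta^{3/2}\le\Lambda .$$
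This proves the last assertion of the theorem. It also shows that $\sigma+\beta>C_0$ if $C_1$ is large enough.

Fix $\sigma$ and $t$, and let $n\to\infty$ in Theorem 2 with
$$\kappa=\frac\sigma{\sqrt2n^{1/6}},\qquad T=\sqrt{2n}+\frac t{\sqrt2n^{1/6}}.$$
We identify the limit of each term.

**The probability.** The edge-scaled GUE kernel converges locally uniformly to the Airy kernel. By the classical bounds on Hermite functions, it satisfies $K_n(x,x)\le Ce^{-x}$ on $\mathbb R$. The function $1-e^{-V((x-t)/\sigma)}$ is integrable against $e^{-x}dx$. Hadamard's inequality and dominated convergence in the Fredholm series, together with Theorem 1 and (1), give $P_{n,\kappa}(T)\to F_\sigma(t)$.

**The endpoints.** At finite $n$, the map $T\mapsto b$ is a decreasing bijection of $\mathbb R$, by Lemma 6 and $x_*\le b\le x_*+2r$. Use $b$ as the parameter, ranging over a compact set.

By (10) and (13), $\kappa^2r^2\sim2n$. Thus $r\sim2n^{2/3}/\sigma$ and $\kappa^2\sqrt{2r}\to\sigma^{3/2}$. For any $f$,
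$$\sqrt{2r}\,\langle f\rangle=\frac1\pi\int_0^{2r}\frac{f(b-u)\,du}{\sqrt{u(1-u/2r)}}.$$
Consequently, locally uniformly in $b$,
$$\sqrt{2r}\langle v\rangle\to J'(b),\qquad\sqrt{2/r}\,\langle(y-m)v\rangle\to J'(b),\qquad\sqrt{2r}\,(h(b)-2\kappa^2)\to2J''(b).$$
The last limit uses one integration by parts. Lemma 7(a) gives $h(a)\sim2\kappa^2$. Therefore
$$\frac{h(a)h(b)r^4}{16n^2}\to1+\sigma^{-3/2}J''(b).$$

By (10),
$$T+\kappa b-\sqrt{2n}=(\kappa r-\sqrt{2n})-\frac{\langle v\rangle}{2\kappa}.$$
After multiplication by $\sqrt2n^{1/6}$, each of the two terms on the right tends to $-J'(b)/(2\sqrt\sigma)$. This gives (4). By monotonicity, the finite-$n$ endpoint converges to the solution of (4), locally uniformly in $t$.

**The energy.** Put $E_n(t)=\mathcal E(U)-\mathcal E_0$. By Lemma 6, locally uniformly in $t$,
$$0\le E_n''(t)=\frac{2n-\kappa^2r^2}{2n^{1/3}}\to\frac{J'(b)}{2\sqrt\sigma}.$$
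Using the semicircle as a trial measure gives
$$0\le E_n(t)\le\frac1\pi\int_0^\infty V\big(-(u+t)/\sigma\big)\sqrt u\,du.$$
So $E_n$, and by convexity also $E_n'$, decay faster than exponentially as $t\to+\infty$, uniformly in $n$.

On the other hand, differentiating the definition of $E$ and using (4) gives
$$\partial_tE=-\frac{\sqrt\sigma J(b)}2-\frac{J'(b)^2}{4\sigma},\qquad\partial_t^2E=\frac{J'(b)}{2\sqrt\sigma}.$$
Both $E$ and $\partial_tE$ also decay faster than exponentially. Integrating twice from $+\infty$ yields $E_n(t)\to E(t,\sigma)$. The constants in Theorem 2 are absolute, so Theorem 3 follows. ∎

### Proof of Corollary 4

In case 1, equation (4) reads $s\sqrt\sigma=\sigma^{3/2}b+J'(b)$, which forces $b\to\infty$. By (8), with relative errors $O(b^{-2}\log b)$,
$$J'\approx\frac8{3\pi}b^{3/2},\quad J\approx\frac25bJ',\quad\int_{-\infty}^bJ\approx\frac4{35}b^2J',\quad\int_{-\infty}^b(J')^2\approx\frac14b(J')^2.$$
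Put $\tilde y=\sigma b/s$, so that $J'(b)=s\sqrt\sigma(1-\tilde y)$ exactly. The first relation gives $\tilde y\sim y$ and $1-\tilde y\sim1-y$. Substituting into $E$ gives the stated expression. The logarithmic term in Theorem 3 is $O(\log s)$, which is negligible.

For fixed $\sigma$, the same substitution gives
$$E=s^3\Big(\frac1{12}-\frac9{80}\tilde y+O(\tilde y^2)\Big),\qquad\tilde y=\Big(\frac{3\pi}8\Big)^{2/3}\sigma^{4/3}s^{-1/3}+O(s^{-2/3}).$$
This proves case 2.

In case 3, $b\to-\omega$ and the first term of $E$ dominates. Finally,
$$\frac12\int_{-\infty}^bJ=\frac1\pi\int_0^\infty V(b-u)\sqrt u\,du.\qquad∎$$

## 7. Proof of Theorem 5

Constants may now depend on $\kappa$ and $\theta$. Since $\sigma\asymp n^{1/6}$, Theorem 2 applies with error $O(n^{-1/2})$.

Put $L=\sqrt n$ and rescale $x=Ly$. This leaves $\mathcal E(U)-\mathcal E_0$ unchanged, and
$$U(Ly)=nW(y)+f_n(y),$$
where
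$$W(y)=(\theta+\kappa y)^2+y_+^2,\qquad f_n(y)=f(Ly),\qquad f(x)=V(x)-x_+^2 .$$
The function $f$ is $C^1$. By (8) and the decay of $V$ at $-\infty$,
$$xf'(x)=\mathbf 1_{x>0}+O\big((1+|x|)^{-2}\big).\tag{22}$$

On an interval of radius $r$, with angular coordinates $\vartheta,\vartheta'$ for $x,y$, we use the classical expansion
$$-\log|x-y|=-\log\frac r2+\sum_{k\ge1}\frac2k\cos k\vartheta\cos k\vartheta'.\tag{23}$$

**Step 1: the equilibrium probability measure $\nu$ of $W$.** Take centre $m=-R\cos\alpha$ and radius $R$. The endpoint equations $\langle W'\rangle=0$ and $\langle(y-m)W'\rangle=2$ become
$$\kappa(\theta+\kappa m)+\frac R\pi(\sin\alpha-\alpha\cos\alpha)=0,\qquad R^2\Big(\kappa^2+\frac{\alpha-\sin\alpha\cos\alpha}\pi\Big)=2.$$
These are equations (5). The derivative $d\theta/d\alpha$ is a positive multiple of $-\sin\alpha\,(A^2-\sin^2\alpha)<0$. So $\alpha\in(0,\pi)$ parametrises the stated range of $\theta$ bijectively.

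The support of $\nu$ is therefore $[a_0,b_0]$, and $0$ is an interior point. The density formula of Section 3, together with
$$\mathrm{p.v.}\Big\langle\frac{\mathbf 1_{y>0}}{x-y}\Big\rangle=-\frac{G_{a_0,b_0}(x,0)}{\pi\sqrt{(x-a_0)(b_0-x)}},$$
gives $d\nu=\rho\,dy$.

Integrating the Euler–Lagrange equality against the arcsine law and against $\nu$ gives
$$n^{-2}\mathcal E(nW)=\tfrac12\langle W\rangle+\tfrac12\int W\,d\nu-\log\tfrac R2 .$$
We have $yW'=2W-2\theta(\theta+\kappa y)$ and $\langle yW'\rangle=2$. Stationarity of $\nu$ under dilations gives $\int yW'\,d\nu=1$. Hence
$$\langle W\rangle=1+\theta(\theta+\kappa m),\qquad\int W\,d\nu=\tfrac12+\theta\Big(\theta+\kappa\int y\,d\nu\Big).$$
By (23) and the Euler–Lagrange equality,
$$\int y\,d\nu=m-\frac R2\langle W\cos\vartheta\rangle=m+\frac{R^3\sin^3\alpha}{6\pi}.$$
The rescaled Gaussian energy is $n^2(\frac34+\log(\sqrt2\kappa))$. Subtracting it from $\mathcal E(nW)$ leaves exactly $In^2$.

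**Step 2: the perturbed endpoints.** Let $\nu_n$ be the equilibrium probability measure of $W+f_n/n$. Its centre and radius minimise $\langle W+f_n/n\rangle-2\log r$. This function is uniformly strongly convex, and its gradient at $(m,R)$ is $O(n^{-1}\log n)$ by (22). So the endpoints of $\nu_n$ differ from $a_0,b_0$ by $O(n^{-1}\log n)$.

Moreover, $f_n''$ is bounded near the endpoints and $\langle|f_n'|\rangle=O(\log n)$. It follows that the logarithmic term in Theorem 2 is a constant plus $O(n^{-1}\log n)$.

Define
$$\mathcal D=\mathcal E(nW)+n\int f_n\,d\nu-\mathcal E(nW+f_n).$$
Then Theorem 2 becomes
$$\log P_{n,\kappa}(\theta\sqrt n)=-In^2-n\int f_n\,d\nu+\mathcal D+\text{const}+O(n^{-1/2}).\tag{24}$$

Below, $q_2$ denotes a polynomial in $\log L$ of degree at most two, with coefficients independent of $n$. It may change from line to line.

**Step 3: the linear term.** Write $f(x)=\mathbf 1_{x>0}\log(2\sqrt\pi x)+f_*(x)$. Then $\int f_*=c_*$. The function $f_*$ decays rapidly at $-\infty$, and $f_*(x)=\frac12x^{-2}+O(x^{-4})$ at $+\infty$.

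For some constant $\rho_1$,
$$\rho(y)=\rho(0)-\pi^{-2}y\log|y|+\rho_1y+\rho_2(y),\qquad\rho_2(y)=O(y^2).$$
Insert this into $L^2\int_{a_0}^{b_0}f_*(Ly)\rho(y)\,dy$. The last term contributes $\frac12\int_0^{b_0}\rho_2(y)y^{-2}dy+O(1/L)$. In the other three terms, substitute $x=Ly$ and use the tail of $f_*$. The result is
$$n\int f_n\,d\nu=n\int_0^{b_0}\log(2\sqrt\pi Ly)\rho(y)\,dy+c_*\rho(0)L+q_2+O(1/L).\tag{25}$$

**Step 4: two-sided bounds for $\mathcal D$.** For compactly supported signed measures of mass zero and finite energy,
$$\|\chi\|^2=-\iint\log|x-y|\,d\chi\,d\chi$$
is a positive definite quadratic form. For an interval $K$, let $\mathcal Q(K)$ be the supremum of $-\int f_n\,d\chi-\|\chi\|^2$ over such measures supported in $K$.

Let $K^-$ and $K^+$ be the intersection and the union of the supports of $\nu$ and $\nu_n$. We claim that
$$\mathcal Q(K^-)\le\mathcal D\le\mathcal Q(K^+).\tag{26}$$
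Take $\chi=n(\nu_n-\nu)$. Expanding each energy about its minimiser and using the Euler–Lagrange inequalities gives
$$\|\chi\|^2\le\mathcal D\le-\int f_n\,d\chi-\|\chi\|^2 .$$
This proves the upper bound. On $K^-$, the function $f_n(x)-2\int\log|x-y|\,d\chi(y)$ is constant. So every admissible $\chi'$ supported in $K^-$ satisfies
$$-\int f_n\,d\chi'-\|\chi'\|^2=\|\chi\|^2-\|\chi-\chi'\|^2\le\|\chi\|^2,$$
which proves the lower bound.

**Step 5: expansion of $\mathcal Q$.** Let $(a,b)$ be near $(a_0,b_0)$, and let $\hat f_k$ be the cosine coefficients of $f_n$ on $[a,b]$. We have $2\sum_kk^{-1}\sin k\vartheta\sin k\vartheta'=G_{a,b}$. So (23) and integration by parts give
$$\mathcal Q([a,b])=\frac18\sum_kk\hat f_k^2=\frac1{4\pi^2}\iint_{[a,b]^2}f_n'(x)f_n'(y)G_{a,b}(x,y)\,dx\,dy.$$
Write $G_{a,b}=-\log|x-y|+k(x,y)$, and put
$$\lambda=\int_a^bf_n'=\log(2\sqrt\pi bL)+O(L^{-2}).$$

From its explicit form,
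$$k(x,y)=k(0,0)+xk_1(x)+yk_1(y)+xyk_2(x,y).$$
Here $k_1$ is bounded, and $k_2$ is bounded except for logarithmic singularities at $(a,a)$ and $(b,b)$. By (22), the contribution of $k$ to the double integral is
$$k(0,0)\lambda^2+2\lambda\int_0^bk_1+\iint_{[0,b]^2}k_2+O\Big(\frac{\log L}L\Big)=q_2+O\Big(\frac{\log L}L\Big).$$

Up to an exponentially small error, the contribution of $-\log|x-y|$ is $\lambda^2\log L-\mathcal T(bL)$, where
$$\mathcal T(M)=\iint_{(-\infty,M]^2}f'(x)f'(y)\log|x-y|\,dx\,dy.$$
By (8) and (22),
$$\begin{aligned}\mathcal T'(M)&=2f'(M)\Big[f(M)\log M+\int_{-\infty}^Mf'(y)\log(1-y/M)\,dy\Big]\\&=\frac2M\Big[\log(2\sqrt\pi M)\log M-\frac{\pi^2}6\Big]+O(M^{-2}).\end{aligned}$$
Hence $\mathcal T(bL)=\frac23(\log L)^3+q_2+O(1/L)$. Combining the two contributions,
$$\mathcal Q([a,b])=\frac{(\log L)^3}{12\pi^2}+q_2+O\Big(\frac{\log L}L\Big).$$
This expansion is uniform near $(a_0,b_0)$, and the coefficients of $q_2$ are smooth in $(a,b)$. By Step 2 and (26), the same expansion holds for $\mathcal D$, with the coefficients evaluated at $(a_0,b_0)$.

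Substituting this and (25) into (24), with $\log L=\frac12\log n$, proves Theorem 5. ∎
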